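\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\sol}{\mathcal S}
\newcommand{\parag}[1]{\par\medskip\noindent{\bfseries #1}}
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of rigidity for the regular parts of
infinitely renormalizable quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cabrera and Kawahira proved that the oriented topology of the regular
part determines the combinatorial class of a non-real infinitely
renormalizable quadratic polynomial with a priori bounds. We give a
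short proof, based on one pair of external rays landing at a fixed
point. It needs no a priori bounds, and it covers real parameters too.
\end{abstract}

\section{Introduction and background}

Inverse limits make a dynamical system invertible at the price of a
complicated phase space. In his work on renormalization, Sullivan
\cite{Su} used them to build Riemann surface laminations from expanding
circle maps, and Lyubich and Minsky \cite{LM} extended the idea to
rational maps. For $f_c(z)=z^2+c$ their construction starts from a space
$\RR_c$ of backward orbits, the regular part. One may ask how much of the
dynamics can be recovered from the topology of this space.

Cabrera \cite{Ca} showed that the oriented topology of $\RR_c$
distinguishes superattracting parameters. Cabrera and Kawahira
\cite{CK} (see also \cite{Ka}) then showed that it determines the
combinatorial class when $c$ is non-real and $f_c$ is infinitely
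renormalizable with a priori bounds. Their proof decomposes $\RR_c$ into
blocks along the nest of renormalizations, identifies its end
compactification using \cite{KL}, recognizes periodic leaves by counting
accesses to infinity, and normalizes the homeomorphism by isotopies
from \cite{Ca} and \cite{Kw}.

Here we prove their theorem without these steps, and under weaker
hypotheses (Theorem~\ref{main}). We keep the general plan of
\cite{Ca,CK}: near infinity a homeomorphism induces an affine map of the
dyadic solenoid, and one has to show that its translation part is
trivial. The simplification comes from a curve $\Lambda$ made of two rays
landing at a fixed point, which we use twice. First, every connected open
subset of $\RR_c$ meets the lift of $\Lambda$, and this singles out the
end at infinity. Second, a nontrivial translation would produce
arbitrarily small paths meeting both $\Lambda$ and $-\Lambda$.

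Several ingredients are known, and we reprove them in the form we need.
Lemma~\ref{affine} is essentially a case of a theorem of Scheffer
\cite{Sf}; compare Kwapisz \cite{Kw}. Lemma~\ref{shrink} is a version of
the Shrinking Lemma of \cite{LM}, and Lemma~\ref{periodic} has a
counterpart in \cite[\S4.1]{CK}. The threshold $1/3$ for the length of a
chord comes from Thurston's theory of quadratic laminations \cite{Th}.

\parag{Outline of this paper.}
We finish this section by quoting three classical facts and constructing
$\Lambda$. Section~2 introduces the regular part and proves two general
lemmas. The Main Theorem is stated and proved in Section~3.

\subsection{Preliminaries}

\parag{Potential and external rays.}
As in \cite{CK}, all parameters belong to the Mandelbrot set, so the
filled Julia set $K_c$ is connected. The postcritical set
$P_c\subset K_c$ is the closure of $\{f_c^n(0):n\ge1\}$. Put $\T=\R/\Z$,
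and let $\|\phi\|$ be the distance from $\phi\in\T$ to $0$. If $\psi_c$ is
the B\"ottcher coordinate of $\C\setminus K_c$, set
\[
\zeta_c(\phi,t)=\psi_c^{-1}(e^{t+2\pi i\phi}),\qquad
R_c(\phi)=\{\zeta_c(\phi,t):t>0\}.
\]
Then $f_c(\zeta_c(\phi,t))=\zeta_c(2\phi,2t)$ and
$R_c(\phi+\frac12)=-R_c(\phi)$. The potential $G_c=\log|\psi_c|$, extended
by $0$ on $K_c$, is continuous and proper, and $G_c\circ f_c=2G_c$. An
angle is \emph{periodic} if it is periodic under doubling, that is,
rational with odd denominator. Two parameters are in the same
\emph{combinatorial class} if they have the same rational lamination: the
same pairs of rational rays land together for both.

\parag{Three classical facts.}
None of the following concerns inverse limits.
\begin{enumerate}
\item[(A)] Every periodic ray lands at a periodic point, and every
repelling periodic point is the landing point of a periodic ray
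\cite[\S18]{M1}.
\item[(B)] If $f_c$ is infinitely renormalizable, then all its cycles are
repelling, $K_c$ has empty interior, and $P_c$ contains no periodic point
\cite[Theorem 8.1]{Mc}.
\item[(C)] Suppose that all cycles of $f_c$ are repelling and that $c'$ is
not in the combinatorial class of $c$. Then there are two periodic angles
whose rays land at a common repelling point for one of $f_c$, $f_{c'}$,
and at different points for the other.
\end{enumerate}
Fact (C) is the description of combinatorial classes by wakes. By
\cite[\S7, in particular Proposition 7.6]{Sc}, the parameters $c$ and $c'$
lie on opposite sides of a curve formed by two periodic parameter rays
and their common landing point. By \cite[Theorems 1.2, 1.5 and
Lemma 2.8]{M2}, the dynamical rays with these angles land at a common
repelling point for parameters on one side, and do not land together for
parameters on the other. We use (C) only at the very end, to pass from
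periodic to rational angles.

\parag{A wide pair of rays.}
Renormalization enters our proof only through (B).

\begin{lemma}\label{pair}
Let $f_c$ be infinitely renormalizable. There are periodic angles
$\theta,\theta'$ with $\|\theta-\theta'\|\ge1/3$ whose rays land at a
common repelling fixed point $\alpha$. The curve
$\Lambda=R_c(\theta)\cup\{\alpha\}\cup R_c(\theta')$ is disjoint from
$P_c$ and from $-\Lambda$. If $1/6\le\|u\|\le1/3$, then every path in $\C$
from $R_c(\theta+u)$ to $R_c(\theta'+u)$ meets both $\Lambda$ and
$-\Lambda$.
\end{lemma}

\parag{Proof.}
The fixed points are repelling, so there are two of them. Let $\alpha$ be
one at which $R_c(0)$ does not land. By (A), the rays of a cycle of
nonzero angles land at $\alpha$. Take $\theta$ in this cycle with
$\|\theta\|$ maximal, and put $\theta'=2\theta$. Since
$0<\|\theta\|<1/3$ would imply $\|2\theta\|>\|\theta\|$, we have
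$\|\theta-\theta'\|=\|\theta\|\ge1/3$. By (B), $\Lambda$ misses $P_c$. It
also misses $-\Lambda$, because $\alpha\ne0$ and the angles
$\theta+\frac12$, $\theta'+\frac12$ are not periodic.

The two arcs of $\T\setminus\{\theta,\theta'\}$ correspond to the two
sides of $\Lambda$, and each has length at least $1/3$. If
$\|u\|\le1/3$, then $\theta+u$ lies in the closure of one arc and
$\theta'+u$ in the closure of the other. So a path between the
corresponding rays meets $\Lambda$. If $\|u\|\ge1/6$, then
$\|u+\frac12\|\le1/3$, and the same argument applies to the negative of
the path.
\QED

\section{Regular parts and the solenoid}

\subsection{Solenoidal coordinates}

\parag{The regular part.}
The \emph{natural extension} of $f_c$ is the compact space
\[
\NN_c=\{\hat z=(z_0,z_1,\dots): z_n\in\overline{\C},\
f_c(z_{n+1})=z_n\}
\]
with the product topology. Write $\pi_n(\hat z)=z_n$ and $\pi=\pi_0$. The
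sets $\pi_n^{-1}(D)$, with $D$ an open disk, form a basis of the topology.
The \emph{pull-back} along $\hat z$ of a disk $D\ni z_0$ is the sequence
of components $D_n\ni z_n$ of $f_c^{-n}(D)$. The point $\hat z$ is
\emph{regular} if, for some $D$, the map $f_c:D_{n+1}\to D_n$ is univalent
for all large $n$. The regular points form the subspace $\RR_c$, on which
$\hat f_c(\hat z)=(f_c(z_0),z_0,z_1,\dots)$ acts as a homeomorphism.

The point $(\infty,\infty,\dots)$ is not regular. Every $\hat z$ with
$z_0\in\C\setminus P_c$ is regular, and so is every backward orbit
contained in a repelling cycle. The path components of $\RR_c$ are called
\emph{leaves}. They are Riemann surfaces on which $\pi$ is holomorphic
\cite[\S3]{LM}, and orientation always refers to this structure.

\parag{The dyadic solenoid.}
This is the compact connected abelian group
\[
\sol=\{x=(x_0,x_1,\dots): x_n\in\T,\ 2x_{n+1}=x_n\}.
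\]
Doubling is an automorphism of $\sol$, so $ax$ is defined for every
$a\in\Z[1/2]$, and $(2^{-n}x)_0=x_n$. The map
$\iota(s)=(s,s/2,s/4,\dots)$ from $\R$ to $\sol$ is continuous, injective
and $\Z[1/2]$-linear.

\parag{Cones and rays upstairs.}
The formula
\[
[x,t]_c=\bigl(\zeta_c(x_n,2^{-n}t)\bigr)_{n\ge0}
\]
defines a homeomorphism from $\sol\times(0,\infty)$ onto the open subset
$\pi^{-1}(\C\setminus K_c)$ of $\RR_c$. For $t>0$ the \emph{cone}
$C_c(t)=\{\hat z\in\RR_c:G_c(z_0)>t\}$ corresponds to
$\sol\times(t,\infty)$. It is open and connected, and any given compact
subset of $\RR_c$ misses it when $t$ is large. Let $L_c(x)$ be the leaf
containing the ray $\{[x,t]_c:t>0\}$. Then
\begin{equation}\label{leaves}
L_c(x+\iota(s))=L_c(x),\qquad \hat f_c(L_c(x))=L_c(2x).
\end{equation}

\subsection{Affine maps and shrinking paths}

\begin{lemma}\label{affine}
Every continuous map $F:\sol\times[t_0,\infty)\to\sol$ has the form
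\[
F(x,t)=ax+\tau+\iota(u(x,t)),
\]
where $a\in\Z[1/2]$, $\tau\in\sol$, and $u$ is a continuous real function.
\end{lemma}

\parag{Proof.}
Let $F_0$ be the zeroth coordinate of $F$. By the Stone--Weierstrass
theorem there are $n$ and a continuous $g:\T\to\C$ such that
$|e^{2\pi iF_0(x,t_0)}-g(x_n)|<1$ for all $x$. Then $g$ has no zeros; let
$m$ be its winding number. The map $(x,t)\mapsto F_0(x,t)-mx_n\in\T$ is
null-homotopic, so it lifts to a continuous real function $u$. Put
$a=m/2^n$. The map $F(x,t)-ax-\iota(u(x,t))$ sends a connected space into
the totally disconnected set $\{y\in\sol:y_0=0\}$, so it is constant.
\QED

\begin{lemma}\label{shrink}
Let $\gamma:[0,1]\to\RR_c$ be a path with $\pi(\gamma(0))\notin K_c$. Then
the diameters of the paths $\gamma_n=\pi_n\circ\gamma$ tend to $0$.
\end{lemma}

\parag{Proof.}
Around the projection of each point of $\gamma$ choose a disk $D$ whose
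pull-back along that point is eventually univalent. A subarc through the
point that projects into $D$ has its $n$-th projection in $D_n$, by
connectedness. By compactness we obtain a subdivision of $[0,1]$ into
consecutive closed intervals $I_1,\dots,I_k$, an integer $N$, bounded
domains $V_j\supset\gamma_N(I_j)$, and univalent inverse branches
$g_{j,n}:V_j\to\C$ of $f_c^{n-N}$ such that
\[
\gamma_n=g_{j,n}\circ\gamma_N\quad\text{on }I_j\qquad(n\ge N).
\]
The branches are uniformly bounded, since $G_c\circ g_{j,n}=2^{N-n}G_c$.
So every sequence of indices $n\to\infty$ has a subsequence along which
$g_{j,n}\to g_j$ locally uniformly for all $j$.

Near $\gamma_N(0)$ the maps $g_{1,n}$ take values outside $K_c$, with
potential tending to $0$. Hence $g_1$ maps an open set into the nowhere
dense set $\partial K_c$, and so it is constant. The branches $g_{j,n}$ and
$g_{j+1,n}$ agree at the point $\gamma_N(I_j\cap I_{j+1})$, hence on the
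component of $V_j\cap V_{j+1}$ containing it. By the identity theorem all
the $g_j$ equal the same constant. Thus $\gamma_n$ converges uniformly to
a point along the subsequence, which proves the lemma.
\QED

\section{Rigidity}

\begin{theorem}[Main Theorem]\label{main}
Let $c,c'$ be in the Mandelbrot set, with $f_c$ infinitely renormalizable.
If there is an orientation preserving homeomorphism
$h:\RR_c\to\RR_{c'}$, then $c$ and $c'$ are in the same combinatorial
class.
\end{theorem}

This contains the Main Theorem of \cite{CK}, which also assumes that $c$
is non-real and that $f_c$ has a priori bounds. As there, one consequence
is immediate.

\begin{corollary}
If moreover $c$ is combinatorially rigid, that is, alone in its
combinatorial class, then $c'=c$.
\end{corollary}

\subsection{Periodic rays and leaves}

For a periodic angle $\phi$, let $\hat\phi\in\sol$ be the backward orbit
of $\phi$ within its cycle. If $p$ is a period of $\phi$, then
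$\hat\phi_n=\phi$ whenever $p$ divides $n$.

\begin{lemma}\label{periodic}
Let $c$ be any point of the Mandelbrot set, and let $\phi,\phi'$ be
periodic angles.
\begin{enumerate}
\item[{\rm(a)}] If $R_c(\phi)$ and $R_c(\phi')$ land at a common repelling
point, then $L_c(\hat\phi)=L_c(\hat\phi')$.
\item[{\rm(b)}] If $L_c(\hat\phi)=L_c(\hat\phi')$, then $R_c(\phi)$ and
$R_c(\phi')$ land at a common point.
\end{enumerate}
\end{lemma}

\parag{Proof.}
(a) Let $\hat z\in\RR_c$ be the backward orbit of the landing point within
its cycle. As $t\to0$, both $[\hat\phi,t]_c$ and $[\hat\phi',t]_c$ tend to
$\hat z$. So the two rays upstairs are joined through $\hat z$.

(b) Join $[\hat\phi,1]_c$ to $[\hat\phi',1]_c$ by a path $\gamma$ in
$\RR_c$. When $n$ is a multiple of both periods, $\gamma_n$ joins
$\zeta_c(\phi,2^{-n})$ to $\zeta_c(\phi',2^{-n})$. These points tend to the
two landing points, which therefore coincide by Lemma~\ref{shrink}.
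\QED

From now on $f_c$ is infinitely renormalizable, $\theta,\theta',\Lambda$
are as in Lemma~\ref{pair}, and $p$ is a common period of $\theta$ and
$\theta'$. The next lemma says that only the trivial translations of
$\sol$ respect the partition of the rays into leaves.

\begin{lemma}\label{translation}
Let $\tau\in\sol$, and suppose that $L_c(x)=L_c(y)$ always implies
$L_c(x+\tau)=L_c(y+\tau)$. Then $\tau\in\iota(\R)$.
\end{lemma}

\parag{Proof.}
Suppose first that $\|\tau_n\|<1/3$ for all $n\ge N$. Represent these
$\tau_n$ by real numbers $s_n\in(-\frac13,\frac13)$. The integer
$2s_{n+1}-s_n$ has absolute value less than $1$, so it vanishes. Hence
$\tau=\iota(2^Ns_N)$, as required.

Otherwise $\|\tau_{n-1}\|\ge1/3$ for infinitely many $n$. Since
$2\tau_n=\tau_{n-1}$, these $n$ satisfy
\[
1/6\le\|\tau_n\|\le1/3 .
\]
Infinitely many of them have the same residue $r$ modulo $p$, and we
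consider only these. Put $x=2^r\hat\theta$ and $y=2^r\hat\theta'$, so that
$x_n=\theta$ and $y_n=\theta'$. By Lemma~\ref{periodic}(a) and
\eqref{leaves} we have $L_c(x)=L_c(y)$. By hypothesis, some path $\gamma$
in $\RR_c$ joins $[x+\tau,1]_c$ to $[y+\tau,1]_c$.

The path $\gamma_n$ runs from $R_c(\theta+\tau_n)$ to
$R_c(\theta'+\tau_n)$, so it meets both $\Lambda$ and $-\Lambda$ by
Lemma~\ref{pair}. All the $\gamma_n$ lie in the compact set
$\{G_c\le\max G_c\circ\gamma_0\}$, within which the disjoint closed sets
$\Lambda$ and $-\Lambda$ are a positive distance apart. This contradicts
Lemma~\ref{shrink}.
\QED

\subsection{The end at infinity}

\begin{lemma}\label{end}
Let $h:\RR_c\to\RR_{c'}$ be a homeomorphism and let $T>0$. For all large
$t$,
\[
h^{-1}(C_{c'}(t))\subset C_c(T)\qquad\text{and}\qquad
h(C_c(t))\subset C_{c'}(T).
\]
\end{lemma}

\parag{Proof.}
We first claim that $\pi(U)$ meets $\Lambda$ for every nonempty connected
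open set $U\subset\RR_c$. Indeed, $U$ contains $\pi_m^{-1}(D)\cap\RR_c$ for
some $m$ and some disk $D$. By (B) there is a point
$w\in D\setminus K_c$, and we may take $w\ne\infty$. All backward orbits
with $z_m=w$ are regular, so $\pi_n(U)\supset f_c^{-(n-m)}(w)$ for
$n\ge m$. These preimages lie on $2^{n-m}$ rays with equally spaced
angles, so for large $n$ they occur on both sides of $\Lambda$. Hence the
connected set $\pi_n(U)$ meets $\Lambda$. Taking $n$ divisible by $p$, so
that $f_c^n(\Lambda)=\Lambda$, proves the claim.

Now let $Y\subset\NN_c$ be the preimage under $\pi$ of
\[
\{G_c=T\}\cup\bigl(\Lambda\cap\{G_c\le T\}\bigr).
\]
This plane set is compact and misses $P_c$, so $Y$ is a compact subset of
$\RR_c$. For large $t$ the connected open set $U=h^{-1}(C_{c'}(t))$
therefore misses $Y$. So either $G_c\circ\pi>T$ throughout $U$, or
$G_c\circ\pi<T$ throughout $U$. In the second case $\pi(U)$ would miss
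$\Lambda$, contrary to the claim. This gives the first inclusion.

For large $t$, the connected set $h(C_c(t))$ misses the compact set
$\{[x,T]_{c'}:x\in\sol\}$. So it is contained in $C_{c'}(T)$ or disjoint
from it. It is not disjoint from it, because by the first inclusion it
contains $C_{c'}(t')$ for large $t'$.
\QED

\begin{proposition}\label{action}
Let $h:\RR_c\to\RR_{c'}$ be an orientation preserving homeomorphism. There
are $k\in\Z$ and $\tau\in\sol$ such that $h(L_c(x))=L_{c'}(2^kx+\tau)$ for
all $x\in\sol$.
\end{proposition}

\parag{Proof.}
By Lemmas~\ref{end} and~\ref{affine} there is $t_0>0$ such that, for
$t\ge t_0$,
\begin{align*}
h([x,t]_c)&=[\,ax+\tau+\iota(u(x,t)),\ v(x,t)\,]_{c'},\\
h^{-1}([x,t]_{c'})&=[\,a'x+\tau'+\iota(u'(x,t)),\ v'(x,t)\,]_{c}.
\end{align*}
Here $a,a'\in\Z[1/2]$, the real functions $u,v,u',v'$ are continuous, and
$v(x,t)\to\infty$ uniformly in $x$ as $t\to\infty$. By \eqref{leaves},
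$h(L_c(x))=L_{c'}(ax+\tau)$. It remains to show that $a$ is a power of $2$.

Fix $t$ so large that $v(\cdot,t)\ge t_0$. Composing the two formulas gives
\[
x=aa'x+a'\tau+\tau'+\iota(w(x)),
\]
where $w:\sol\to\R$ is continuous, hence bounded. Put $x=\iota(s)$. Since
$\iota$ is injective, $(1-aa')s-w(\iota(s))$ does not depend on $s\in\R$.
So $aa'=1$, and therefore $a=\pm2^k$.

To find the sign, use the leafwise coordinates
$(s,t)\mapsto[\iota(s),t]_c$ and $(s,t)\mapsto[\tau+\iota(s),t]_{c'}$. In
both, $t+2\pi is$ is a holomorphic coordinate. So $h$ becomes an
orientation preserving embedding
\[
\Phi(s,t)=\bigl(as+u(\iota(s),t),\ v(\iota(s),t)\bigr)
\]
of $\R\times[t_0,\infty)$ into the plane. Choose $T>\max v(\cdot,t_0)$,
then $t_1>t_0$ with $v(\cdot,t_1)>T$, and then $N$ with $|a|N>|u|$ on
$\sol\times[t_0,t_1]$. Let $Q=[-N,N]\times[t_0,t_1]$. The map $\Phi$ sends
the bottom of $Q$ below height $T$ and the top above it. On the vertical
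sides of $Q$ its first coordinate has the sign of $as$. Thus
$\Phi(\partial Q)$ has winding number $\operatorname{sgn}a$ about $(0,T)$.
For an orientation preserving embedding this number is $0$ or $1$, so
$a>0$.
\QED

\parag{Proof of the Main Theorem.}
Apply Proposition~\ref{action}. After replacing $h$ by
$\hat f_{c'}^{-k}\circ h$ and $\tau$ by $2^{-k}\tau$, we have
$h(L_c(x))=L_{c'}(x+\tau)$ for all $x$. The homeomorphism
$h^{-1}\circ\hat f_{c'}\circ h\circ\hat f_c^{-1}$ of $\RR_c$ then acts by
\[
L_c(x)\mapsto L_c(x/2)\mapsto L_{c'}(x/2+\tau)\mapsto
L_{c'}(x+2\tau)\mapsto L_c(x+\tau).
\]
So $\tau$ satisfies the hypothesis of Lemma~\ref{translation}, and
$\tau\in\iota(\R)$. By \eqref{leaves} we get $h(L_c(x))=L_{c'}(x)$, whence
\[
L_c(x)=L_c(y)\iff L_{c'}(x)=L_{c'}(y)\qquad(x,y\in\sol).
\]
By Lemma~\ref{periodic}, two periodic rays that land at a common repelling
point for one of the maps $f_c$, $f_{c'}$ also land together for the
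other. By (B) and (C), the parameters $c$ and $c'$ are in the same
combinatorial class.
\QED

\end{document}
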